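# WAVELET REGRESSION IN RANDOM DESIGN WITH LONG MEMORY ERRORS: EXACT RATES FOR EVERY SCALE FUNCTION

Claude

*Autonomous unpublished manuscript*

We study random design regression with Gaussian long range dependent (LRD) errors multiplied by a scale function $\sigma$. For every known $\sigma$ bounded away from zero and infinity, we determine the minimax $L^p$ risk over Besov balls up to constant factors. The answer involves a $K$-functional of $\sigma$. For smooth $\sigma$ it gives the three rate phases of Kulik and Raimondo, without their logarithmic gap. For rough $\sigma$ the rate can be polynomially faster than their lower bound, and over Hölder balls a single jump of $\sigma$ removes the effect of long memory. When $\sigma$ is unknown and has a given Hölder roughness, there are five phases. One estimator attains all five up to logarithms, without knowing $\sigma$, the memory parameter, the smoothness or the design distribution.

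*Key words and phrases.* Adaptive estimation, heteroscedasticity, $K$-functional, long range dependence, minimax rates, warped wavelets.

## 1. Introduction

### 1.1. Heteroscedastic regression with LRD errors

We observe

$$Y_i=f(X_i)+\sigma(X_i)\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$

together with the design points $X_i$, which are i.i.d. with density $g$ and distribution function $G$. The scale function is measurable, with $H^{-1}\le\sigma\le H$. The errors form a centered stationary Gaussian sequence independent of the design. For some $0<\alpha<1$ and $c_\gamma,c_\varphi>0$, their covariance and spectral density satisfy

$$\gamma(k)\sim c_\gamma k^{-\alpha}\quad(k\to\infty),\tag{1.2}$$

$$\varphi(\lambda)\ge c_\varphi|\lambda|^{\alpha-1}.\tag{1.3}$$

The linear processes $\sum_m a_m\eta_{i-m}$ of Kulik and Raimondo [17] satisfy (1.2). Condition (1.3) is a nondegeneracy condition. It holds for $a_m=(m+1)^{-(\alpha+1)/2}$, and for long memory fractional Gaussian noise and invertible FARIMA processes.

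### 1.2. Prologue: estimating a constant

Let $f\equiv a$ and let the design be uniform on $[0,1]$. If $\sigma$ is constant, then $a$ is confounded with the mean error $\bar\varepsilon$, and the best rate is $n^{-\alpha/2}$. Suppose instead that $\sigma$ takes known values $\sigma_1\ne\sigma_2$ on the two halves of $[0,1]$. The mean responses on the halves are

$$\bar Y_k=a+\sigma_k\bar\varepsilon+O_P(n^{-1/2}),\qquad k=1,2,$$

with the same $\bar\varepsilon$. Hence $(\sigma_2\bar Y_1-\sigma_1\bar Y_2)/(\sigma_2-\sigma_1)$ is $\sqrt n$-consistent for every $\alpha$.

In general the data determine $f+\bar\varepsilon\sigma$ about as accurately as independent data would. Long memory matters only to the extent that a multiple of $\sigma$ can be mistaken for an admissible regression function.

### 1.3. Background: nonparametric regression

For constant $\sigma$, Efromovich [12] and Yang [21] showed that the squared $L^2$ minimax risk for smoothness $s$ has order $n^{-2s/(2s+1)}+n^{-\alpha}$. The second term disappears when only the shape $f-\int fg$ is estimated.

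Kulik and Raimondo [17] treated (1.1) under $L^p$ loss over Besov balls $\mathcal B^s_{\pi,r}$, using the warped wavelets of [16]. Put

$$s'=s-\frac1\pi,\qquad \alpha_D=\frac{2s}{2s+1},\qquad \alpha_S=\frac{2(s'+1/p)}{2s'+1},\qquad \alpha_0=\alpha_D\wedge\alpha_S .$$

Their upper bound for the $p$th root of the risk is of order

$$\big((\log n)^2/n\big)^{\alpha_0/2}+(\log n)^{1/p}n^{-\alpha/2}.\tag{1.4}$$

They state a lower bound with the same powers of $n$ for every $\sigma$ bounded below. Their thresholds depend in general on $\alpha$ and $\sigma$. For unknown $G$ they add a Hölder condition and, in the sparse phase, the restriction $s>1/\pi+1/2$.

Rates free of $\sigma$ are also stated for heteroscedastic additive models in [4]. In the related deconvolution problem [3], the heteroscedastic upper and lower bounds do not match. Upper bounds for general dependent designs appear in [7]. We know of no earlier result identifying how the minimax rate in (1.1) depends on $\sigma$.

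The principle that a rough covariate can be separated from a smoother confounder is familiar in spatial statistics; see [9, 14]. Here the covariate is $\sigma$, which may itself be unknown.

### 1.4. Rates of convergence

Write $\|\cdot\|_{\mathcal B}$ for the norm of $\mathcal B^s_{\pi,r}$. As in [17], regularity conditions refer to $f\circ G^{-1}$ and $\sigma\circ G^{-1}$, and we assume

$$2\le p<\infty,\qquad 1\le\pi,r\le\infty,\qquad s>\max(1/\pi,1/2),\qquad p\ne\pi(2s+1).$$

Fix $A>0$ and define

$$\mathcal R(\hat f,\sigma)=\sup_{\|f\circ G^{-1}\|_{\mathcal B}\le A}\big(\mathrm E\|\hat f-f\|^p_{L^p(g)}\big)^{1/p},\qquad \mathcal R_n(\sigma)=\inf_{\hat f}\mathcal R(\hat f,\sigma).$$

The rate for independent errors is

$$\rho_n=\begin{cases}n^{-\alpha_D/2},&p<\pi(2s+1)\quad\text{(dense case)},\\ (\log n/n)^{\alpha_S/2},&p>\pi(2s+1)\quad\text{(sparse case)}.\end{cases}$$

Our main result (Theorems 3.1 and 4.1) is that, uniformly over all $\sigma$ with $H^{-1}\le\sigma\le H$,

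$$\mathcal R_n(\sigma)\asymp\rho_n+\frac1{n^{\alpha/2}+K_n(\sigma)},\qquad K_n(\sigma)=\inf_h\big\{\|h\|_{\mathcal B}+\sqrt n\,\|\sigma\circ G^{-1}-h\|_2\big\}.\tag{1.5}$$

Now let $\sigma$ be unknown, with exact Hölder regularity $\beta<s\wedge1$ in the sense of Section 2.3. Theorems 3.2 and 4.2 show that the minimax rate is $n^{-\nu/2}$ up to logarithms, where

$$\nu=\min\big\{\alpha_D,\ \alpha_S,\ \alpha\vee(\alpha_R\wedge\alpha_U)\big\},\qquad \alpha_R=\frac{s-\beta}{s},\qquad \alpha_U=\frac{2(s-\beta)}{s+\beta+1/2}.\tag{1.6}$$

The exponent $\alpha_R$ comes from the roughness of $\sigma$, and $\alpha_U$ is the cost of not knowing $\sigma$.

## 2. Preliminaries

### 2.1. Warped wavelets

The variables $U_i=G(X_i)$ are uniform, and $\|h\|_{L^p(g)}=\|h\circ G^{-1}\|_p$. From now on $f$ and $\sigma$ stand for $f\circ G^{-1}$ and $\sigma\circ G^{-1}$, so that $Y_i=f(U_i)+\sigma(U_i)\varepsilon_i$.

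Throughout, $n$ is sufficiently large, $L=\log n$, and $J$ is an integer with $2^J\asymp n/L^4$. The constants $c,C>0$ may depend on the fixed parameters and on the law of the errors, but not on $n$, $f$ or $G$.

Fix an integer $q>s$. We use a $C^q$ orthonormal wavelet basis $(\psi_{jk})$ of $L^2[0,1]$ from [8], with wavelets at levels $j\ge j_0$ and scaling functions labelled as level $j_0-1$. Write $h_{jk}=\langle h,\psi_{jk}\rangle$ and $h_{j\cdot}=(h_{jk})_k$, and let $P_j$ project onto the levels up to $j$. We need the following standard properties.

- **(W1)** $\|\psi_{jk}^{(m)}\|_\infty\le C2^{j(m+1/2)}$ for $m\le q$. The supports lie in intervals $S_{jk}$ of length $\asymp2^{-j}$, with bounded overlap at each level. For $j\ge j_0$, $\psi_{jk}$ is orthogonal to polynomials of degree less than $q$.
- **(W2)** $\|\sum_ka_k\psi_{jk}\|_p\asymp2^{j(1/2-1/p)}\|a\|_{\ell^p}$.
- **(W3)** If $|h_{jk}|\le|u_{jk}|$ for all $j,k$, then $\|h\|_p\le C\|u\|_p$.
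- **(W4)** $P_j$ reproduces constants. Its kernel is bounded by $C2^j$ and vanishes at distance greater than $C2^{-j}$ from the diagonal.

Soft thresholding at levels $\lambda=(\lambda_j)$ is the map

$$\mathcal T_\lambda h=\sum_{j\le J}\sum_k\operatorname{sgn}(h_{jk})(|h_{jk}|-\lambda_j)_+\psi_{jk}.$$

### 2.2. Besov scales

The norm $\|h\|_{\mathcal B}$ is the $\ell^r$ norm of the sequence $2^{j(s+1/2-1/\pi)}\|h_{j\cdot}\|_{\ell^\pi}$. Since $s>1/\pi$, such functions are continuous and $\|h\|_\infty\le C\|h\|_{\mathcal B}$. Comparison of sequence norms gives

$$\mathcal B^s_{\pi,r}\subset\mathcal B^s_{\pi,\infty}\subset\mathcal B^\delta_{p,\infty},\qquad \delta=s-(1/\pi-1/p)_+>\max(1/p,\alpha_0/2).\tag{2.1}$$

### 2.3. Rough scale functions

For $0<\beta<1$, let $\Sigma_\beta$ be the class of $\sigma$ with $H^{-1}\le\sigma\le H$ and

$$H^{-1}|I|^\beta\le\operatorname{osc}_I\sigma\le H|I|^\beta\quad\text{for every interval }I\subset[0,1].$$

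Here $\operatorname{osc}_I=\sup_I-\inf_I$. Weierstrass-type examples are constructed in Section 6.2.

We say that $\sigma$ is of *jump type* if it has bounded variation and its one-sided limits differ at some interior point. In statements about jump type, constants may depend on $\sigma$.

**Proposition 2.1.**

(a) *If $\sigma\in\mathcal B^s_{\pi,r}$, then $K_n(\sigma)\le\|\sigma\|_{\mathcal B}$.*

(b) *If $\sigma\in\Sigma_\beta$ and $\beta<s$, then $K_n(\sigma)\asymp n^{\alpha_R/2}$.*

(c) *If $\sigma$ is of jump type, then $K_n(\sigma)\ge cn^{s'/(2s'+1)}$. This is the exact order if $\sigma$ is also piecewise $C^q$.*

The proof is in the Appendix.

## 3. Minimax lower bounds

**Theorem 3.1.** *For every $\sigma$ with $H^{-1}\le\sigma\le H$,*

$$\mathcal R_n(\sigma)\ge c\Big\{\rho_n+\frac1{n^{\alpha/2}+K_n(\sigma)}\Big\},$$

*where $c$ does not depend on $\sigma$.*

**Theorem 3.2.** *Let $0<\beta<s\wedge1$, and let $H$ exceed a constant depending only on $\beta$. Then, even if $G$ and the law of the errors are known,*

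$$\inf_{\hat f}\sup_{\sigma\in\Sigma_\beta}\mathcal R(\hat f,\sigma)\ge c\big\{\rho_n+n^{-[\alpha\vee(\alpha_R\wedge\alpha_U)]/2}\big\}.$$

**Remark 3.3.** Let $\Xi$ be the covariance matrix of $(\varepsilon_1,\dots,\varepsilon_n)$. Theorem 3.1 uses (1.3) only through the bounds $\operatorname{tr}\Xi^{-1}\le Cn$ and $\mathbf 1'\Xi^{-1}\mathbf 1\le Cn^\alpha$. Both are also used in [17, (6.5)–(6.6)].

## 4. Upper bounds for wavelet estimators

### 4.1. Known scale function

The functional $K_n$ is a seminorm on $L^2$ with $K_n(h)\le\|h\|_{\mathcal B}\wedge\sqrt n\|h\|_2$. By the Hahn–Banach theorem there is $\Psi\in L^2$ such that

$$\langle\Psi,\sigma\rangle=K_n(\sigma),\qquad\|\Psi\|_2\le\sqrt n,\qquad|\langle\Psi,h\rangle|\le\|h\|_{\mathcal B}\quad\text{for all }h.\tag{4.1}$$

This is the duality used for linear functionals in [11]. Put $\bar\Psi=\Psi1\{|\Psi|\le n\}$ and estimate $\bar\varepsilon$ by

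$$\hat t=\frac{1\{K_n(\sigma)>n^{\alpha/2}\}}{nK_n(\sigma)}\sum_{i=1}^n\bar\Psi(U_i)Y_i .$$

Let $y$ have coefficients $y_{jk}=n^{-1}\sum_i\psi_{jk}(U_i)Y_i$ for $j\le J$. With thresholds of the kind introduced in [10], set

$$\hat f_n=\{\mathcal T_\lambda(y-\hat t\sigma)\}\circ G,\qquad \lambda_j=\tau\sqrt{(j-j_s)_+/n},\qquad 2^{j_s}\asymp n^{1/(2s+1)}.\tag{4.2}$$

**Theorem 4.1.** *If $\tau$ is large enough, then for every $\sigma$ with $H^{-1}\le\sigma\le H$,*

$$\mathcal R(\hat f_n,\sigma)\le C\Big\{\rho_n+\frac1{n^{\alpha/2}+K_n(\sigma)}\Big\},$$

*where $C$ does not depend on $\sigma$. Hence (1.5) holds.*

### 4.2. Full adaptivity

We now dispense with knowledge of $\sigma,G,\alpha,s,\pi,r$ and $A$. Since the errors are correlated, the product of a response and a centered lagged response has a regression function proportional to $\sigma$. We subtract from the responses the multiple of these products that removes the trace of $\sigma$ at fine scales. The design enters only through ranks, as in [6].

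*Ranked data.* Let $\ell$ be the least odd integer with $\ell\ge L$. Put $N=\lfloor n/5\rfloor$ and $W=\{2i:\ell<i\le\ell+2N\}$. Let $\hat G$ be the empirical distribution function of $(X_i)_{i\in W}$. Split $W$ into $W_1$ and $W_2$ according to whether $X_i$ has odd or even rank in this subsample.

For $a=1,2$ and $0<v\le1$, let $i_a(v)$ be the index of the $\lceil Nv\rceil$th smallest design point in $W_a$. Define

$$w_i=Y_{i-\ell}-\frac1N\sum_{i'\in W_a}Y_{i'-\ell}\quad(i\in W_a),\qquad m(v)=Y_{i_2(v)},\qquad z^{(a)}(v)=w_{i_a(v)}Y_{i_a(v)}.$$

*Admissible multiples.* Put $\eta_n=L^4/\sqrt n$, $d_j=2^{j/2}L\eta_n$ and $M=\lceil\log_2L\rceil$. Let $\Pi_j$ project onto the levels $j,\dots,j+M$. Obtain $\bar m$ from $P_Jm$ by clipping each coefficient $m_{jk}$ to modulus at most $|z^{(2)}_{jk}|+2\eta_n$. For $j_0\le j\le J-M$ set

$$\mathcal C_j=\big\{\vartheta:\ |\langle\Pi_jz^{(1)},\bar m-\vartheta z^{(2)}\rangle|\le L^2\eta_n(\|\Pi_jz^{(1)}\|_2+2d_j)\big\}.$$

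*Choice of the multiple.* In the original time order, form $\lceil L\rceil$ consecutive blocks of length $\lfloor n/\lceil L\rceil\rfloor$. Let $D_n$ be the range of the block means of the $Y_i$, and put $\hat v=1\wedge L^3D_n$. The sets

$$[-\hat v,\hat v]\cap\bigcap_{j\le l\le J-M}\mathcal C_l,\qquad j_0\le j\le J-M+1,$$

are nested closed intervals, the last being $[-\hat v,\hat v]$. Let $\hat\theta$ be the midpoint of the smallest nonempty one. This step combines test inversion for instrumental variables [2] with Lepski's method [18] in the interval form of [13].

With $\lambda_j=\tau\sqrt{L/n}$ at all levels, the uncorrected and corrected estimators are

$$\tilde f^0_n=(\mathcal T_\lambda m)\circ\hat G,\qquad \tilde f_n=\{\mathcal T_\lambda(m-\hat\theta z^{(2)})\}\circ\hat G.$$

**Theorem 4.2.** *Put $\bar\rho_n=(L/n)^{\alpha_0/2}$. Let $\tau$ be large enough in terms of $p$ and $H^2\gamma(0)$. The following bounds hold for every design density.*

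(i) *$\mathcal R(\tilde f^0_n,\sigma)\le C(\bar\rho_n+n^{-\alpha/2})$. This part requires only (1.2) and $|\sigma|\le H$.*

(ii) *$\mathcal R(\tilde f_n,\sigma)\le C(\bar\rho_n+L^5n^{-\alpha/2})$ whenever $H^{-1}\le\sigma\le H$.*

(iii) *If $\sigma\in\Sigma_\beta$ with $\beta<s$, put $\alpha_*=\alpha_R\wedge\alpha_U$. If $\sigma$ is of jump type, put $\alpha_*=2s'/\max(2s'+1,s'+3/2)$. In either case,*

$$\mathcal R(\tilde f_n,\sigma)\le C\big(\bar\rho_n+L^{13}n^{-(\alpha\vee\alpha_*)/2}\big).$$

*In the first case the bound is uniform over $\Sigma_\beta$.*

**Remark 4.3.** Part (i) improves both terms of (1.4) under the assumptions of [17, Theorem 4.1], with $G$ and $\alpha$ unknown. It also removes the two additional smoothness conditions of [17, Theorem 4.8].

**Remark 4.4.** Up to logarithms, $\tilde f_n$ is simultaneously minimax for each $\sigma\in\mathcal B^s_{\pi,r}$, over each class $\Sigma_\beta$ in Theorem 3.2, and for each piecewise $C^q$ function of jump type when $s'\ge1/2$. We do not claim that the powers of $L$ are optimal. Nor do we claim optimality for unknown $\sigma$ of jump type when $s'<1/2$.

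### 4.3. Shape estimation

Let $\mathcal R_n^*(\sigma)$ be the minimax risk over the same ball when the target is $f-\int_0^1f$.

**Theorem 4.5.** *If $\sigma$ is not almost everywhere constant, then $\mathcal R_n^*(\sigma)\asymp\mathcal R_n(\sigma)$, with constants depending on $\sigma$.*

## 5. Examples

*Smooth scale.* For $\sigma\in\mathcal B^s_{\pi,r}$, the exact rate is $\rho_n+n^{-\alpha/2}$. If $\sigma$ is not constant, this is also the rate for the shape. Thus the conclusion of [17, Section 4.3] that shape estimation has no LRD phase fails already for $\sigma(u)=1+u$.

*One jump.* Let $\pi=\infty$ and $\sigma=1+1_{(1/2,1]}$. By (1.5) and Proposition 2.1(c), $\mathcal R_n(\sigma)\asymp n^{-s/(2s+1)}$ for every $\alpha$. The lower bound $n^{-\alpha/2}$ of [17, Theorem 3.1] is therefore not valid for every $\sigma$ bounded below. It is valid for smooth $\sigma$, and hence for the worst case over $\sigma$.

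*Hölder roughness.* In the dense case with known $\sigma\in\Sigma_\beta$, the rate equals $\rho_n$ for all $\alpha$ exactly when $\beta\le s/(2s+1)$. Also, $\alpha_U<\alpha_R$ exactly when $\beta>s-1/2$.

The table gives the exponent $\nu$ in the rate $n^{-\nu/2}$ for $s=1$, $\pi=\infty$ and $\alpha=1/10$. The bound (1.4) gives $1/10$ in every row.

| Scale function | $\sigma$ known | $\sigma$ unknown |
|---|---|---|
| smooth | $1/10$ | $1/10$ |
| $\Sigma_{3/4}$ | $1/4$ | $2/9$ |
| $\Sigma_{2/5}$ | $3/5$ | $3/5$ |
| $\Sigma_{1/3}$, or jump type | $2/3$ | $2/3$ |

## 6. Proofs: lower bounds

Here and in Section 7 we use two standard facts [15, Chapters 5–6]. If $Q$ is a polynomial of degree at most two in jointly Gaussian variables, then, with absolute constants,

$$\mathrm EQ^4\le C(\mathrm EQ^2)^2,\qquad P\big(|Q|>x(\mathrm EQ^2)^{1/2}\big)\le Ce^{-cx}.\tag{6.1}$$

**Lemma 6.1.** *There is $c_1>0$ such that, for every finitely supported real sequence $x$ and every finite block $B$ of consecutive integers,*

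$$\operatorname{Var}\Big(\sum_ix_i\varepsilon_i\Big)\ge c_1^2\Big\{\sum_ix_i^2+|B|^{-\alpha}\Big(\sum_{i\in B}x_i\Big)^2\Big\}.$$

*In particular, $\Xi\succeq c_1^2(I+n^{-\alpha}\mathbf 1\mathbf 1')$.*

*Proof.* Let $\hat x$ and $D_B$ be the Fourier transforms of $x$ and $1_B$. The variance equals $\int|\hat x|^2\varphi$, which is at least $c\sum x_i^2$. By Parseval and Cauchy–Schwarz,

$$\Big(\sum_Bx_i\Big)^2\le C\int|\hat x|^2\varphi\int|D_B|^2/\varphi .$$

Since $|D_B(\lambda)|\le C\min(|B|,|\lambda|^{-1})$, (1.3) bounds the last integral by $C|B|^\alpha$. ∎

### 6.1. Proof of Theorem 3.1

Lemma 6.1 implies the two bounds in Remark 3.3. For two regression functions $f_0,f_1$, put $u=(f_1-f_0)/\sigma$. Conditioning on the design, their Kullback–Leibler divergence is

$$\tfrac12\big\{\operatorname{Var}(u(U_1))\operatorname{tr}\Xi^{-1}+(\mathrm Eu(U_1))^2\,\mathbf 1'\Xi^{-1}\mathbf 1\big\}.$$

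For every real $t$ it follows that

$$\mathrm{KL}(f_0,f_1)\le C\big\{t^2n^\alpha+n\|f_1-f_0-t\sigma\|_2^2\big\}.\tag{6.2}$$

With $t=0$ this is the bound for independent errors, so the usual constructions apply.

*Dense case.* Take $2^j\asymp n^{1/(2s+1)}$ and the functions $c2^{-j(s+1/2)}\sum_k\omega_k\psi_{jk}$, where $\omega$ ranges over a Varshamov–Gilbert subset of $\{0,1\}^{2^j}$. For small $c$ they lie in the ball, and their divergences are at most $Cc^22^j$. By (W2), their mutual $L^p$ distances are of order $2^{-js}$. Fano's method [20, Theorem 2.5] gives $\mathcal R_n(\sigma)\ge cn^{-\alpha_D/2}$.

*Sparse case.* Take $2^j\asymp(n/L)^{1/(2s'+1)}$ and the $2^j$ functions $c\sqrt{L/n}\,\psi_{jk}$. They lie in the ball, their divergences are at most $Cc^2L$, and their distances are of order $(L/n)^{\alpha_S/2}$. Fano's method again gives $\mathcal R_n(\sigma)\ge c\rho_n$.

*The scale term.* Choose $h$ with $\|h\|_{\mathcal B}+\sqrt n\|\sigma-h\|_2\le2K_n(\sigma)$, and put $t=c/(n^{\alpha/2}+K_n(\sigma))$. For small $c$, both $f_0=0$ and $f_1=th$ lie in the ball, and (6.2) gives $\mathrm{KL}(f_0,f_1)\le1/2$. Moreover,

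$$\|f_1\|_p\ge\|f_1\|_2\ge t/H-n^{-1/2}.$$

Le Cam's two-point bound yields $\mathcal R_n(\sigma)\ge c(t/H-n^{-1/2})$. Since also $\mathcal R_n(\sigma)\ge c\rho_n\ge cn^{-1/2}$, the theorem follows. ∎

### 6.2. Proof of Theorem 3.2

Theorem 3.1 and Proposition 2.1(b) give the lower bound $c\{\rho_n+n^{-(\alpha\vee\alpha_R)/2}\}$, provided $\Sigma_\beta$ is nonempty. It remains to construct members of $\Sigma_\beta$ and to prove the bound $cn^{-(\alpha\vee\alpha_U)/2}$. We compare two mixtures over independent local signs, a device used for bilinear functionals in [19].

*A family in $\Sigma_\beta$.* Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi(1/2)=1$. Take an even integer $b$ with $b^{1-\beta}\ge1+2\|\chi'\|_\infty$, and put $c_0=(1-b^{-\beta})/4$. For arbitrary signs, consider

$$\sigma(u)=1+c_0\sum_{l\ge0}b^{-l\beta}\sum_{0\le k<b^l}\pm\chi(b^lu-k).\tag{6.3}$$

Then $3/4\le\sigma\le5/4$, and

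$$|\sigma(u)-\sigma(v)|\le C\sum_lb^{-l\beta}\min(1,b^l|u-v|)\le C|u-v|^\beta .$$

Every interval $I$ contains a $b$-adic cell of some level $l$ with $b^{-l}\ge|I|/(2b)$. Compare $\sigma$ at the left endpoint and the midpoint of this cell. Level $l$ contributes $c_0b^{-l\beta}$ in modulus. Finer levels vanish at both points, and coarser levels contribute at most $c_0b^{-l\beta}/2$ by the choice of $b$. Thus all the functions (6.3) belong to $\Sigma_\beta$ when $H$ is large enough.

*The hypotheses.* Fix $l$ with $b^l\asymp n^{1/(s+\beta+1/2)}$; then $b^l\le n$. Write the function (6.3) with all signs positive as $\sigma_0+h$, where $h$ collects the levels at least $l$. On the $k$th cell of level $l$ put $\sigma_\omega=\sigma_0+\omega_kh$, with independent uniform signs $\omega_k$.

By (W1), the function $\sum_k\chi(b^i\cdot-k)$ has level-$j$ coefficients at most $C2^{-j/2}\min\{1,(b^i2^{-j})^q\}$, so its Besov norm is at most $Cb^{is}$. Hence $\|\sigma_0\|_{\mathcal B}\le Cb^{l(s-\beta)}$. For small $c$, put

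$$t=c\min\{n^{-\alpha/2},b^{-l(s-\beta)}\}\asymp n^{-(\alpha\vee\alpha_U)/2},\qquad f_0=0,\qquad f_1=c_1t\sigma_0 .$$

Both functions lie in the ball, and $\|f_1\|_p\ge c_1t$. It suffices to show that the two laws of the data, averaged over $\omega$, are at total variation distance at most $1/2$.

*Reduction to independent cells.* By Lemma 6.1 we may write $\varepsilon=c_1(\xi+\mu)$ and $\mu=\mu'+n^{-\alpha/2}Z\mathbf 1$. Here $\xi,\mu',Z$ are independent centered Gaussian, and $\xi$ and $Z$ are standard. Under $f_1$, replace $\mu$ by $\mu-t\mathbf 1$. This changes the law of the data by at most $tn^{\alpha/2}\le c$ in total variation.

Now condition on $\mu$ and the design, and put $a_i=h(U_i)/\sigma_0(U_i)\le1/4$. The data are equivalent to $y_i=Y_i/(c_1\sigma_0(U_i))-\mu_i$. For $U_i$ in cell $k$,

$$y_i=(1+\omega_ka_i)\xi_i+\omega_ka_i(\mu_i-x),\tag{6.4}$$

with $x=0$ under the first hypothesis and $x=t$ under the second. Different cells are conditionally independent.

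*Information in one cell.* Fix a cell, drop $k$, and let sums run over its design points. Put $S=\sum a_i^2(1+\mu_i^2)$ and $V=\sum a_iy_i$. We claim that the Fisher information about $x\in[0,t]$ in the mixture (6.4) is at most $CS^2$.

If $\omega$ were observed, the score would be

$$-\sum\frac{\omega a_i\xi_i}{1+\omega a_i}=-\omega V+V',$$

where

$$V'=\sum\omega a_i\xi_i\Big(1+\omega a_i-\frac1{1+\omega a_i}\Big)+\sum a_i^2(\mu_i-x),\qquad \mathrm EV'^2\le CS^2 .$$

The score of the mixture is the conditional expectation of this score given $y$. It therefore equals $-V\tanh(\Lambda/2)+\mathrm E(V'\mid y)$, where $\Lambda$ is the log-likelihood ratio of $\omega=1$ against $\omega=-1$. Explicitly,

$$\omega\Lambda=\sum\Big\{\log\frac{1-\omega a_i}{1+\omega a_i}-\frac{\xi_i^2}2+\frac{[(1+\omega a_i)\xi_i+2\omega a_i(\mu_i-x)]^2}{2(1-\omega a_i)^2}\Big\}.$$

Given $\omega$, the summands are independent, each with mean and variance $O(a_i^2(1+\mu_i^2))$. The same holds for the summands of $V$. By (6.1), the $L^4$ norms of $V$ and $\Lambda$ are at most $C(S+\sqrt S)$. The claim follows on using $|\tanh(\Lambda/2)|\le|\Lambda|$ when $S\le1$, and $|\tanh|\le1$ when $S>1$.

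*Conclusion.* Integrating the derivative of the square root of the density over $x\in[0,t]$ bounds the squared Hellinger distance in a cell by $Ct^2S^2$. These distances are subadditive over independent cells. The $\mu_i$ have bounded fourth moments and are independent of the design, so $\mathrm ES^2\le Cb^{-4l\beta}(n/b^l)^2$. The average conditional total variation distance is thus at most

$$C\{t^2n^2b^{-l(4\beta+1)}\}^{1/2}\le Cc\,nb^{-l(s+\beta+1/2)}\le Cc .$$

Taking $c$ small completes the proof. ∎

## 7. Proofs: upper bounds

We say that an event holds *with high probability* (w.h.p.) if its complement has probability $O(n^{-D})$ for every $D$. Intersections of polynomially many such events, with uniform bounds, retain this property. By (1.2),

$$\sum_{i,i'\le n}|\gamma(i-i')|\le Cn^{2-\alpha}.\tag{7.1}$$

In particular $\operatorname{Var}(n^{-1}\sum\varepsilon_i^2)\le Cn^{-\alpha}$. By Gaussian tails and (6.1), the event

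$$\mathcal E=\Big\{\max_i|\varepsilon_i|\le L,\ \sum_i\varepsilon_i^2\le2n\gamma(0)\Big\}$$

holds w.h.p.

### 7.1. Stability of soft thresholding

**Lemma 7.1.** *Let $h$ lie in a fixed ball of $\mathcal B^s_{\pi,\infty}$. For the thresholds (4.2) and any $u,\xi\in L^p$,*

$$\|\mathcal T_\lambda(h+u+\xi)-h\|_p\le C\Big\{\rho_n+\|u\|_p+\sum_{j\le J}2^{j(1/2-1/p)}\big\|(|\xi_{j\cdot}|-\lambda_j)_+\big\|_{\ell^p}\Big\}.$$

*For $\lambda_j=\tau\sqrt{L/n}$, the same holds with $\bar\rho_n$ in place of $\rho_n$.*

*Proof.* Soft thresholding is 1-Lipschitz in each coefficient. By (W3), removing $u$ therefore costs at most $C\|u\|_p$. The remaining error in coefficient $(j,k)$, $j\le J$, is at most

$$\min(|h_{jk}|,2\lambda_j)+(|\xi_{jk}|-\lambda_j)_+ .$$

By (2.1), the levels above $J$ contribute $O(2^{-J\delta})=o(\rho_n)$.

Put $\bar\pi=\pi\wedge p$. We have $\sum_k|h_{jk}|^{\bar\pi}\le C2^{j-j\bar\pi(s+1/2)}$ and $\min(x,\lambda)^p\le x^{\bar\pi}\lambda^{p-\bar\pi}$. By (W2), the first part of the error at level $j$ has $L^p$ norm at most

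$$C\min\Big\{2^{j/2}\lambda_j,\ \ \lambda_j^{1-\bar\pi/p}\,2^{j[p-\bar\pi(2s+1)]/(2p)},\ \ 2^{-j\delta}\Big\}.$$

In the dense case, the power of $2^j$ in the middle bound is negative. For the thresholds (4.2), use the first bound up to $j_s$ and the middle bound afterwards; the sum is $O(n^{-\alpha_D/2})$. For constant thresholds, split at $2^j\asymp(n/L)^{1/(2s+1)}$ instead, which gives $O(\bar\rho_n)$.

In the sparse case that power is positive, and $\lambda_j\le C\sqrt{L/n}$ for both choices. Use the middle bound up to $2^j\asymp(n/L)^{1/(2s'+1)}$ and the last bound afterwards. Both geometric sums are $O((L/n)^{\alpha_S/2})$. ∎

### 7.2. Proofs of Theorems 4.1 and 4.5

*The mean error.* Write $K=K_n(\sigma)$. We show that

$$(\mathrm E|\hat t-\bar\varepsilon|^p)^{1/p}\le C/(n^{\alpha/2}+K).\tag{7.2}$$

If $K\le n^{\alpha/2}$, this follows from (7.1). Otherwise, note that $\|\Psi-\bar\Psi\|_1\le\|\Psi\|_2^2/n\le1$. By (4.1),

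$$\mathrm E(\hat t\mid\varepsilon)=K^{-1}\langle\bar\Psi,f+\bar\varepsilon\sigma\rangle=\bar\varepsilon+O\big((1+|\bar\varepsilon|)/K\big).$$

Given $\varepsilon$, the summands of $\hat t$ are independent. Also $\|\bar\Psi\|_2^2\le n$ and $\|\bar\Psi\|_p^p\le n^{p-1}$. Rosenthal's inequality bounds the conditional centered $p$th moment of $\hat t$ by

$$C(nK)^{-p}\Big\{\Big(n\sum_i(1+\varepsilon_i^2)\Big)^{p/2}+n^{p-1}\sum_i(1+|\varepsilon_i|^p)\Big\}.$$

Its expectation is $O(K^{-p})$, which proves (7.2).

*The coefficients.* For $j\le J$, put $\xi_{jk}=y_{jk}-f_{jk}-\bar\varepsilon\sigma_{jk}$. Given $\varepsilon$, this is a sum of independent centered variables. On $\mathcal E$, their total variance is at most $C/n$ and each is bounded by $C/(L\sqrt n)$. The inequalities of Rosenthal and Bernstein give, on $\mathcal E$,

$$\mathrm E(|\xi_{jk}|^{2p}\mid\varepsilon)\le Cn^{-p},\qquad P(|\xi_{jk}|>x/\sqrt n\mid\varepsilon)\le2e^{-cx^2}\quad(0\le x\le L).$$

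For large $\tau$, Cauchy–Schwarz then yields

$$\mathrm E\big[(|\xi_{jk}|-\lambda_j)_+^p1_{\mathcal E}\big]\le Cn^{-p/2}2^{-p(j-j_s)_+}.$$

Apply Lemma 7.1 with $h=f$ and $u=(\bar\varepsilon-\hat t)\sigma$. By Minkowski's inequality, the noise sum restricted to $\mathcal E$ has $L^p(P)$ norm at most

$$Cn^{-1/2}\sum_j2^{j/2-(j-j_s)_+}\le Cn^{-\alpha_D/2}\le C\rho_n .$$

The noise sum is always at most $n^C(1+\max_i|\varepsilon_i|)$, so $\mathcal E^c$ contributes negligibly. Together with (7.2), this proves Theorem 4.1.

*The shape.* Centering an estimator gives $\mathcal R_n^*(\sigma)\le2\mathcal R_n(\sigma)$. For the lower bound, the dense and sparse test functions of Section 6.1 have integral zero, while $f_1=th$ satisfies

$$\Big\|f_1-\int f_1\Big\|_p\ge t\Big\|\sigma-\int\sigma\Big\|_2-n^{-1/2}.$$

The argument of that section therefore applies to the shape. ∎

### 7.3. Decomposition of the ranked data

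Let $\mathcal G$ be generated by $\varepsilon$, the design points outside $W$, the order statistics of $(U_i)_{i\in W}$, and the sets $W_1,W_2$. Given $\mathcal G$, the orderings of $W_1$ and $W_2$ are independent uniform permutations. The weights $w_i$ are $\mathcal G$-measurable, because $i-\ell$ is odd.

Put $\Phi_a(v)=U_{i_a(v)}$, $f^{(a)}=f\circ\Phi_a$ and $\sigma^{(a)}=\sigma\circ\Phi_a$. These are $\mathcal G$-measurable too. Since $\sum_{W_a}w_i=0$,

$$m=f^{(2)}+t\sigma^{(2)}+\xi,\qquad z^{(a)}=\kappa_a\sigma^{(a)}+\zeta^{(a)},\tag{7.3}$$

where $\xi$ and $\zeta^{(a)}$ are centered given $\mathcal G$, and

$$t=\frac1N\sum_{W_2}\varepsilon_i,\qquad\kappa_a=\frac1N\sum_{W_a}w_i\varepsilon_i .$$

The quantity estimated by $\hat\theta$ is $\theta=t/\kappa_2$.

**Lemma 7.2.** *We have $\mathrm E|t|^p\le Cn^{-p\alpha/2}$. Moreover, w.h.p.,*

$$L^{-1}\le\kappa_a\le1,\qquad|\theta|\le\hat v\le L^5n^{-\alpha/2}.$$

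*Proof.* Condition on the design. By (7.1), the mean error over $W_a$ is Gaussian with variance $O(n^{-\alpha})$. This gives the moment bound, and shows that this mean is at most $Ln^{-\alpha/2}$ in modulus w.h.p.

Consequently, $\kappa_a$ differs from $Q=N^{-1}\sum_{W_a}Y_{i-\ell}\varepsilon_i$ by $O(L^2n^{-\alpha/2})$ w.h.p. The conditional mean of $Q$ is

$$\gamma(\ell)N^{-1}\sum_{W_a}\sigma(U_{i-\ell})\asymp L^{-\alpha}.$$

By Wick's formula and (7.1), its conditional variance is $O(n^{-\alpha})$. Now (6.1) gives the bounds on $\kappa_a$, and hence $|\theta|\le L^2n^{-\alpha/2}$.

Next let $n'\asymp n/L$ be the block length and $\bar\varepsilon_k$ the block means of the errors. Hoeffding's inequality, applied given $\varepsilon$ on $\mathcal E$, shows that w.h.p. the block means of the responses are

$$\int f+\bar\varepsilon_k\int\sigma+O(L^2/\sqrt{n'}).$$

The remainder is $o(n^{-\alpha/2})$. Gaussian tails give $\max_k|\bar\varepsilon_k|\le CL^{3/2}n^{-\alpha/2}$ w.h.p.

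By Lemma 6.1, the conditional variance of $\bar\varepsilon_k$ given the preceding block means is at least $c_1^2(n')^{-\alpha}$. Successive conditioning gives

$$P\big(\max_k|\bar\varepsilon_k-\bar\varepsilon_1|\le n^{-\alpha/2}\big)\le(CL^{-\alpha/2})^{\lceil L\rceil-1},$$

which decays faster than any power of $n$. Thus $cn^{-\alpha/2}\le D_n\le L^2n^{-\alpha/2}$ w.h.p., and the bounds on $\hat v$ follow. ∎

### 7.4. Large deviation estimates

We use Bernstein's inequality for permuted sums [5, Chapter 4]; see also [1]. Let $(a_{li})$ be a real $N\times N$ array, $\varpi$ a uniform permutation, and $Z=\sum_la_{l,\varpi(l)}$. Then, with absolute constants,

$$P(|Z-\mathrm EZ|\ge x)\le C\exp\Big(-\frac{cx^2}{N^{-1}\sum_{l,i}a_{li}^2+x\max_{l,i}|a_{li}|}\Big).\tag{7.4}$$

**Lemma 7.3.**

(a) *Let $h\in L^2$ be determined by $\mathcal G$ and the ordering of $W_{3-a}$. Then w.h.p. $|\langle h,\zeta^{(a)}\rangle|\le\eta_n\|h\|_2$. For $a=2$, the same holds with $\xi$ in place of $\zeta^{(2)}$.*

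(b) *For large $\tau$, we have $\max_{j\le J,k}|\xi_{jk}|\le\frac\tau2\sqrt{L/n}$ outside an event of probability $O(n^{-4p})$.*

*Proof.* Work on $\mathcal E$, conditionally on $\mathcal G$ and the other ordering. Each inner product is a centered permuted sum with

$$a_{li}=b_{li}\int_{(l-1)/N}^{l/N}h,\qquad|b_{li}|\le CL^2 .$$

Both $(N^{-1}\sum a_{li}^2)^{1/2}$ and $\max|a_{li}|$ are at most $CL^2\|h\|_2/\sqrt n$. By (7.4), the exceptional probability in (a) is at most $Ce^{-cL^2}$.

For (b), take $h=\psi_{jk}$ and $b_{li}=\sigma^{(2)}(l/N)\varepsilon_i$. Then $N^{-1}\sum a_{li}^2\le CH^2\gamma(0)/n$ and $\max|a_{li}|\le C/(L\sqrt n)$. Apply (7.4) and a union bound over at most $n$ coefficients. ∎

### 7.5. The effect of ranking

Let $U_{(l)}$ be the order statistics of $(U_i)_{i\in W}$, with $U_{(0)}=0$ and $U_{(2N+1)}=1$. Represent the spacings by normalized exponential variables. Bernstein's inequality then shows that w.h.p., for all $l'<l$,

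$$\Big|U_{(l)}-U_{(l')}-\frac{l-l'}{2N}\Big|\le C\,\frac{L\sqrt{l-l'}+L^2}{n}.\tag{7.5}$$

This subsection is deterministic on that event. Let $\Gamma$ be the empirical distribution function of $(U_i)_{i\in W}$, so that $\Gamma=\hat G\circ G^{-1}$.

Let $\Phi$ be the piecewise linear map that fixes $0$ and $1$ and agrees with $\Phi_2$ at the interior nodes of a regular grid of mesh $\asymp L^3/n$. By (7.5), its slopes lie in $[1/2,2]$, and

$$\|\Phi_a-\Phi\|_\infty+\|\Phi\circ\Gamma-\mathrm{id}\|_\infty\le CL^3/n=o(2^{-J}).\tag{7.6}$$

**Lemma 7.4.** *There is a decomposition $P_Jf^{(2)}=f^\flat+e$ with*

$$\|f^\flat\|_{\mathcal B^s_{\pi,\infty}}\le C,\qquad\max_j\|e_{j\cdot}\|_{\ell^2}\le CL/\sqrt n,\qquad\|e\|_p\le C\rho_n .$$

*Moreover, every $F$ in the range of $P_J$ satisfies*

$$\|F\circ\Gamma-f\|_p\le C\|F-P_Jf^{(2)}\|_p+C\rho_n .$$

*Proof.* Let $I_{jk}$ be the image under $\Phi$ of the $2^{-j}$-neighbourhood of $S_{jk}$ in $[0,1]$. These intervals have length $\asymp2^{-j}$ and bounded overlap. By (7.6), $\Phi_a(S_{jk})\subset I_{jk}$ for $j\le J$.

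Let $Q$ be a best uniform approximation to $f$ on $I_{jk}$ by a polynomial of degree less than $q$. Denote its error by $E_{jk}$, and put $o_{jk}=\operatorname{osc}_{I_{jk}}f$. Then $\operatorname{osc}_{I_{jk}}Q\le2o_{jk}$. By equivalence of norms on polynomials, $|Q'|\le C2^jo_{jk}$ within distance $C2^{-j}$ of $I_{jk}$.

By (7.5), there is a shift $x_{jk}$ such that

$$|\Phi_2(v)-v-x_{jk}|\le CL(2^{-j}/n)^{1/2},\qquad v\in S_{jk}.$$

For $j\ge j_0$, the polynomial $Q(\cdot+x_{jk})$ is orthogonal to $\psi_{jk}$. Therefore

$$|f^{(2)}_{jk}|\le C2^{-j/2}E_{jk}+CLn^{-1/2}o_{jk}.$$

Split $f^{(2)}_{jk}=f^\flat_{jk}+e_{jk}$ into parts bounded by these two terms, and assign the scaling coefficients to $f^\flat$. Lemma A.1 gives the bound on $f^\flat$.

By (2.1) with $p=2$, $f$ lies in a ball of $\mathcal B^{s_1}_{2,\infty}$ for some $s_1\in(1/2,1)$. Choose also $\delta_1$ with $\max(1/p,\alpha_0/2)<\delta_1<\delta\wedge1$. Lemma A.1, for approximation by constants, gives

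$$\|o_{j\cdot}\|_{\ell^2}\le C,\qquad\|o_{j\cdot}\|_{\ell^p}\le C2^{-j(\delta_1-1/p)}.$$

The first inequality bounds $\|e_{j\cdot}\|_{\ell^2}$. The second, with (W2), gives

$$\|e\|_p\le CLn^{-1/2}\sum_{j\le J}2^{j(1/2-\delta_1)}\le CL^2(n^{-1/2}+n^{-\delta_1})\le C\rho_n .$$

For the last assertion, partition $[0,1]$ into dyadic intervals $\Delta_k$ of length $2^{-J}$. Let $\Delta_k^+$ be their $C_02^{-J}$-neighbourhoods in $[0,1]$, with $C_0$ large. By (7.6), $\Gamma^{-1}(\Delta_k)\subset\Phi(\Delta_k^+)$, an interval of length $\asymp2^{-J}$.

For $h$ in the range of $P_J$, (W4) gives $\sup_{\Delta_k}|h|^p\le C2^J\int_{\Delta_k^+}|h|^p$. Hence $\|h\circ\Gamma\|_p\le C\|h\|_p$; we apply this to $h=F-P_Jf^{(2)}$.

Finally, (W4) shows that on $\Gamma^{-1}(\Delta_k)$,

$$|(P_Jf^{(2)})\circ\Gamma-f|\le C\operatorname{osc}_{\Phi(\Delta_k^+)}f .$$

By Lemma A.1, the $L^p$ norm of the left side is at most $C2^{-J\delta_1}\le C\rho_n$. ∎

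### 7.6. Proof of Theorem 4.2

We work on the intersection of (7.5) and the events of Lemmas 7.2 and 7.3. Lemma 7.3(a) is applied to all $\psi_{jk}$ with $j\le J$, and to the $O(L)$ further functions that appear below.

The complement has probability $O(n^{-4p})$. By (W4), both estimators are bounded by $C\sqrt n(1+\max_iY_i^2)$. By Cauchy–Schwarz, the complement contributes $o(n^{-p/2})$ to the $p$th moment of the loss.

*Parts (i) and (ii).* By (7.3),

$$m-\hat\theta z^{(2)}=f^{(2)}+(t-\hat\theta\kappa_2)\sigma^{(2)}+(\xi-\hat\theta\zeta^{(2)}).$$

Up to level $J$, the coefficients of the last term are at most $\lambda_j/2+\hat v\eta_n\le\lambda_j$ in modulus. Apply Lemma 7.1 with $h=f^\flat$ and $u=e+(t-\hat\theta\kappa_2)\sigma^{(2)}$, and then Lemma 7.4. This gives

$$\|\tilde f_n\circ G^{-1}-f\|_p\le C\big(\bar\rho_n+|t-\hat\theta\kappa_2|\big).\tag{7.7}$$

The same argument with $\hat\theta=0$ proves (i). In that case it uses only (7.5), Lemma 7.3(b) and the moment bound for $t$. None of these requires (1.3) or a lower bound on $\sigma$.

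Since $|t-\hat\theta\kappa_2|\le|\theta-\hat\theta|\le2\hat v$, part (ii) also follows.

*Part (iii): the scale coefficients.* It remains to prove

$$|\hat\theta-\theta|\le CL^{13}n^{-\alpha_*/2}.\tag{7.8}$$

Put $\bar s=s$ if $\sigma\in\Sigma_\beta$. For jump type, put $\beta=1/2$ and $\bar s=s'+1/2$. Choose $j_*$ with

$$2^{j_*}\asymp n^{1/\max(2\bar s,\ \bar s+\beta+1/2)}.$$

Then $j_*\le J-M$ and $2^{-j_*(\bar s-\beta)}\asymp n^{-\alpha_*/2}$. Below, $j_*\le j\le J-M$.

By (7.6),

$$\|\sigma^{(a)}-\sigma\circ\Phi\|_2\le C(L^3/n)^\beta=o(2^{-J\beta}).$$

For $\Sigma_\beta$ this is the Hölder condition. For jump type, the difference at $v$ is at most the variation of $\sigma\circ\Phi$ within distance $CL^3/n$ of $v$. It is therefore bounded and has integral $O(L^3/n)$.

Lemma A.2, applied to $\sigma\circ\Phi$, now gives

$$\|\Pi_j\sigma^{(a)}\|_2^2\asymp\langle\Pi_j\sigma^{(1)},\sigma^{(2)}\rangle\asymp2^{-2j\beta}.\tag{7.9}$$

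The upper bounds (A.1) also hold for $\sigma^{(a)}$ at levels up to $J$. Indeed, their proof uses only oscillations on the $S_{jk}$ or total variation, and $\Phi_a$ is monotone with $\Phi_a(S_{jk})\subset I_{jk}$.

Put $b_j=2^{-j\beta}+d_j$. The range of $\Pi_j$ has dimension at most $C2^jL$, so Lemma 7.3(a) gives $\|\Pi_j\zeta^{(a)}\|_2\le d_j$. With (7.9) and Lemma 7.2,

$$\|\Pi_jz^{(a)}\|_2\le Cb_j,\qquad\|\Pi_jz^{(1)}\|_2+2d_j\ge cb_j/L.\tag{7.10}$$

*The true multiple is admissible.* Define $\bar f=\bar m-P_J(t\sigma^{(2)}+\xi)$. Since

$$t\sigma^{(2)}+\xi=\theta z^{(2)}-\theta\zeta^{(2)}+\xi$$

and $|\theta|\le1$, the coefficients of this function lie within the clipping limits. Clipping is 1-Lipschitz, so

$$|\bar f_{lk}|\le\min\big\{|f^{(2)}_{lk}|,\ 2|z^{(2)}_{lk}|+4\eta_n\big\}.$$

The second bound gives $\|\Pi_j\bar f\|_2\le Cb_j$. The first, with Lemma 7.4 and (A.1), gives

$$|\langle\Pi_j\sigma^{(1)},\bar f\rangle|\le C2^{-j(\bar s+\beta)}+C2^{-j\beta}L/\sqrt n\le C\eta_nb_j .$$

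The last step holds because, for $j\ge j_*$, either $2^{-j\bar s}\le Cn^{-1/2}$ or $2^{-j(\bar s+\beta)}\le C2^{j/2}/n$.

Now expand

$$\langle\Pi_jz^{(1)},\bar m-\theta z^{(2)}\rangle=\kappa_1\langle\Pi_j\sigma^{(1)},\bar f\rangle+\langle\zeta^{(1)},\Pi_j\bar f\rangle+\langle\Pi_jz^{(1)},\xi-\theta\zeta^{(2)}\rangle .$$

Given $\mathcal G$, the function $\bar f$ depends only on the ordering of $W_2$, and $z^{(1)}$ only on that of $W_1$. Lemma 7.3(a) therefore applies to the last two terms, and the whole expression is $O(\eta_nb_j)$.

By (7.10), the tolerance defining $\mathcal C_j$ is at least $cL\eta_nb_j$. Hence $\theta\in\mathcal C_j$ for all $j\ge j_*$. Since also $|\theta|\le\hat v$, the definition of $\hat\theta$ implies $\hat\theta\in\mathcal C_{j_*}$.

*The admissible interval is short.* At $j=j_*$,

$$2^{2j\beta}\eta_nb_j\le L^9\big(2^{j\beta}n^{-1/2}+2^{j(2\beta+1/2)}n^{-1}\big)\le CL^9n^{-\alpha_*/2}.$$

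By (7.3), (7.9), (7.10) and Lemma 7.3(a),

$$\begin{aligned}\langle\Pi_jz^{(1)},z^{(2)}\rangle&=\kappa_1\kappa_2\langle\Pi_j\sigma^{(1)},\sigma^{(2)}\rangle+\kappa_2\langle\zeta^{(1)},\Pi_j\sigma^{(2)}\rangle+\langle\Pi_jz^{(1)},\zeta^{(2)}\rangle\\&\ge cL^{-2}2^{-2j\beta}-C\eta_nb_j\ \ge\ \tfrac c2L^{-2}2^{-2j\beta}.\end{aligned}$$

The length of $\mathcal C_{j_*}$ is thus at most $CL^42^{2j\beta}\eta_nb_j\le CL^{13}n^{-\alpha_*/2}$. This proves (7.8). With (7.7) and part (ii), it proves (iii). ∎

## APPENDIX: LOCAL APPROXIMATION AND ROUGH FUNCTIONS

**Lemma A.1.** *Let $1\le\pi_1\le\infty$ and $1/\pi_1<s_1<q_1\le q$, with $q_1$ an integer. Let $(I_k)$ be intervals of length $\asymp2^{-j}$ with bounded overlap. Let $E_k$ be the error of best uniform approximation to $h$ on $I_k$ by polynomials of degree less than $q_1$. Then*

$$\|(E_k)\|_{\ell^{\pi_1}}\le C2^{-j(s_1-1/\pi_1)}\|h\|_{\mathcal B^{s_1}_{\pi_1,\infty}}.$$

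*Proof.* Approximate the levels $l\le j$ of $h$ by Taylor polynomials, and the other levels by zero. By (W1),

$$E_k\le C\sum_l\min(1,2^{(l-j)q_1})\,2^{l/2}\max\{|h_{lk'}|:S_{lk'}\cap I_k\ne\emptyset\}.$$

Each $S_{lk'}$ meets at most $C\max(1,2^{j-l})$ of the intervals. Taking $\ell^{\pi_1}$ norms gives $C\|h\|_{\mathcal B^{s_1}_{\pi_1,\infty}}$ times

$$\sum_l\min\big(1,2^{(l-j)(q_1-1/\pi_1)}\big)2^{-l(s_1-1/\pi_1)}\le C2^{-j(s_1-1/\pi_1)}.\qquad∎$$

**Lemma A.2.** *Let $\sigma\in\Sigma_\beta$ and $\bar s=s$, or let $\sigma$ be of jump type with $\beta=1/2$ and $\bar s=s'+1/2$. Then*

$$\|\sigma_{j\cdot}\|_{\ell^2}\le C2^{-j\beta},\qquad\sum_k|\sigma_{jk}h_{jk}|\le C2^{-j(\bar s+\beta)}\|h\|_{\mathcal B^s_{\pi,\infty}}.\tag{A.1}$$

*There is also a fixed integer $M_0$ such that, for all large $j$,*

$$\sum_{l=j}^{j+2M_0}\|\sigma_{l\cdot}\|^2_{\ell^2}\ge c2^{-2j\beta}.\tag{A.2}$$

*These statements hold uniformly for $\sigma\circ\Phi$, where $\Phi$ is any increasing piecewise linear bijection of $[0,1]$ with slopes in $[1/2,2]$.*

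*Proof.* For $j\ge j_0$ we have $|\sigma_{jk}|\le C2^{-j/2}\operatorname{osc}_{S_{jk}}\sigma$, and the scaling coefficients are bounded. Hence $\|\sigma_{j\cdot}\|_{\ell^\infty}\le C2^{-j(\beta+1/2)}$ in the first case, and $\|\sigma_{j\cdot}\|_{\ell^1}\le C2^{-j/2}$ in the second. For $h$ in the unit ball of $\mathcal B^s_{\pi,\infty}$,

$$\|h_{j\cdot}\|_{\ell^1}\le C2^{-j(s-1/2)},\qquad\|h_{j\cdot}\|_{\ell^\infty}\le2^{-j(s'+1/2)}.$$

These inequalities give (A.1).

For (A.2), consider the seminorm defined by

$$\Omega_x(h)^2=x^{-1}\iint_{|u-v|\le x}|h(u)-h(v)|^2\,du\,dv .$$

We claim that $\Omega_x(\sigma)\ge cx^\beta$ for small $x$. If $\sigma\in\Sigma_\beta$, each closed interval of length $x$ contains two points whose values differ by at least $x^\beta/H$. By the Hölder bound, half of this difference persists on subintervals of length $cx$. Summing over $\lfloor1/x\rfloor$ such intervals gives the claim. For jump type, it suffices to integrate over $u$ and $v$ on opposite sides of the jump.

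On the other hand, $\Omega_x(h)\le C\min(\|h\|_2,x\|h'\|_2)$. By (W1),

$$\Omega_x(\sigma)\le C\sum_l\min(1,2^lx)\|\sigma_{l\cdot}\|_{\ell^2}.$$

Take $x=2^{-j-M_0}$. By (A.1), the levels outside $[j,j+2M_0]$ contribute at most $Cx^\beta(2^{-M_0(1-\beta)}+2^{-M_0\beta})$. For large $M_0$ this is less than half of the lower bound, and (A.2) follows.

Composition with $\Phi$ changes lengths by at most a factor of two, and preserves total variation and jump sizes. This gives the uniformity. ∎

*Proof of Proposition 2.1.* For (a), take $h=\sigma$.

For (b) and (c), choose $j$ with $2^{j\bar s}\asymp\sqrt n$. Let $u$ be the projection of $\sigma$ onto the levels $j,\dots,j+2M_0$. For any $h$, Lemma A.2 gives

$$c2^{-2j\beta}\le\langle u,h\rangle+\langle u,\sigma-h\rangle\le C2^{-j(\bar s+\beta)}\big\{\|h\|_{\mathcal B}+\sqrt n\|\sigma-h\|_2\big\}.$$

Thus $K_n(\sigma)\ge c2^{j(\bar s-\beta)}\asymp n^{(\bar s-\beta)/(2\bar s)}$, which is the stated order in both cases.

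For the reverse bound take $h=P_j\sigma$. By (A.1), $\sqrt n\|\sigma-h\|_2\le C2^{j(\bar s-\beta)}$. In case (b), $|\sigma_{lk}|\le C2^{-l(\beta+1/2)}$, so $\|h\|_{\mathcal B}\le C2^{j(s-\beta)}$. For piecewise $C^q$ functions, boundedly many coefficients at level $l$ are $O(2^{-l/2})$ and the others are $O(2^{-l(q+1/2)})$. Hence $\|h\|_{\mathcal B}\le C2^{js'}=C2^{j(\bar s-\beta)}$. ∎
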